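# Mutual information decay for factors of IID by alternating exposure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Harangi found the optimal bound on the normalized mutual information between two values of a factor of IID on a regular tree. We give a short direct proof: cut one edge between the two vertices, and reveal the labels on its two sides alternately, one level at a time. The proof uses only the chain rule, symmetry and martingale convergence, and it treats all degrees and distances at once. A two-state process shows that the bound is optimal. We also give a self-contained proof of their second bound, for a fixed state space.

## 1. Introduction

Fix $d\ge3$ and let $V$ be the vertex set of the $d$-regular tree $T_d$. Let $Z=(Z_w)_{w\in V}$ be independent uniform $[0,1]$ labels. A *factor of IID* with finite state space $M$ is a process $(X_w)_{w\in V}=F(Z)$, where $F\colon[0,1]^V\to M^V$ is measurable and commutes with $\operatorname{Aut}(T_d)$. Logarithms are natural.

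The following is the main theorem of [GH].

**Theorem 1 (Gerencsér–Harangi).** *For every factor of IID with finite state space and all vertices $u,v$ at distance $k$,*

$$
I(X_u;X_v)\le\beta_k\,H(X_v),\qquad
\beta_k=\begin{cases}\dfrac{2}{d(d-1)^l}&\text{if }k=2l+1,\\[2mm] \dfrac1{(d-1)^l}&\text{if }k=2l.\end{cases}\tag{1}
$$

*For each $k$ there are factors of IID for which $I(X_u;X_v)/H(X_v)$ is arbitrarily close to $\beta_k$.*

The case $k=0$ is trivial, so we assume $k\ge1$ in the proof.

### Previous proofs

The case $k=1$ is the edge–vertex entropy inequality [Bo, RV, BS]. I know of three routes to the general case.

1. Gerencsér and Harangi [GH] view $T_d$ as a Cayley graph of one of three free products, depending on the parities of $d$ and $k$. In each case they construct a free subgroup of large rank generated by words of length $k$. They then apply Bowen's theorem that factors of Bernoulli shifts have nonnegative $f$-invariant [Bo]. For optimality they construct an auxiliary factor-of-IID colouring and let the state space grow.

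2. Backhausz, Gerencsér and Harangi [BGH] prove a general edge–vertex inequality by counting colourings of random lifts of a finite graph. They obtain (1) by applying it to suitable base graphs and auxiliary processes.

3. Csóka, Harangi and Virág [CHV] give the most elementary of the three methods. They approximate by finite-radius factors, reveal the labels in a random order, and apply the mass-transport principle and a level-set decomposition. This gives an entropy inequality in terms of an isoperimetric constant. To obtain (1) from it, one must also compute that constant for the distance-$k$ graph of $T_d$.

### What is new

Write $B_r(u)$ for the ball of radius $r$ about $u$. The sphere of radius $r$ has size

$$s_r=d(d-1)^{r-1}\quad(r\ge1),\qquad s_0=1.$$

Call a measurable function of $Z$ *symmetric about $u$* if it is almost surely unchanged when the labels are permuted by an automorphism fixing $u$. In a factor of IID, $X_u$ is symmetric about $u$. We prove the following inequality directly.

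**Proposition 2.** *Let $\operatorname{dist}(u,v)=k\ge 1$. Let $X$ and $Y$ be finite-valued functions of $Z$, symmetric about $u$ and $v$ respectively. For all integers $a,b\ge1$ with $a+b=k+1$,*

$$I(X;Y)\le\frac{H(X)}{s_a}+\frac{H(Y)}{s_b}.$$

To deduce (1), take $X=X_u$ and $Y=X_v$, which have the same entropy, and choose $|a-b|\le1$. For $k=2l+1$ the constant is $2/s_{l+1}$, and for $k=2l$ it is $1/s_l+1/s_{l+1}=(d-1)^{-l}$. In both cases

$$\frac1{s_a}+\frac1{s_b}=\beta_k.\tag{2}$$

The new ingredient is a deterministic order of exposure that makes the estimates telescope to exactly this constant. There are no subgroups, covering graphs or counting arguments. Compared with the third route, there is no finite-radius approximation, random order, mass transport or isoperimetric problem.

Section 3 proves optimality without an auxiliary colouring, and shows that $\beta_k$ is already optimal for $M=\{0,1\}$. Section 4 proves the second theorem of [GH] without quoting a correlation-decay theorem.

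Some of the ideas have precedents. Revealing independent labels and telescoping the information gained is the strategy of [CHV]; see also [PK]. The principle that symmetric independent inputs share a single entropy budget is standard; see, for example, [GP]. The closest argument I know is that of Khoury and Schild [KS, Lemma 7.1]. For adjacent vertices and finite-radius rules, they use this principle to compare the information in one more layer around a vertex with that in one more layer around an edge.

## 2. Proof of the upper bound

Inside $H$ and $I$, a set $C$ of vertices stands for its labels $(Z_w)_{w\in C}$. Thus $I(X;W\mid C)=H(X\mid C)-H(X\mid C\cup W)$.

We use the chain rule and nonnegativity of conditional mutual information, both of which hold for continuous labels too [Gr]. They give

$$I(X;Y\mid C)\le I(X;W\mid C)+I(X;Y\mid C\cup W),\tag{3}$$

since the right side equals $I(X;Y,W\mid C)$. They also give

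$$I(X;W\mid C)\le I(X;W\mid D)\qquad\text{if }C\subseteq D\text{ and }W\cap D=\emptyset,\tag{4}$$

since, by independence of the labels, the two sides equal $I(X,C;W)$ and $I(X,D;W)$.

Removing $B_{a-1}(u)$ from the tree leaves $s_a$ components, which we call the *branches at distance $a$ from $u$*. The automorphisms fixing $u$ permute them transitively.

**Proof of Proposition 2.** Delete the $a$-th edge of the path from $u$ to $v$. This leaves two trees $P\ni v$ and $Q\ni u$, which we root at the endpoints of the deleted edge. Then $P$ is a branch at distance $a$ from $u$, and $Q$ is a branch at distance $b$ from $v$. For $n\ge0$, let $P_n$ and $Q_n$ be their sets of vertices at depth $n$. These vertices lie at the following distances.

| | distance from $u$ | distance from $v$ |
|---|---|---|
| $P_n$ | exactly $a+n$ | at most $b+n-1$ |
| $Q_n$ | at most $a+n-1$ | exactly $b+n$ |

Reveal the labels in the order $P_0,Q_0,P_1,Q_1,\dots$, and put $C_n=\bigcup_{m<n}(P_m\cup Q_m)$. The table shows that

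$$C_n\subseteq B_{a+n-1}(u),\qquad C_n\cup P_n\subseteq B_{b+n-1}(v).\tag{5}$$

Apply (3) at each step, exchanging the roles of $X$ and $Y$ at the $Q$-steps. For every $N$ we get

$$I(X;Y)\le\sum_{n<N}I(X;P_n\mid C_n)+\sum_{n<N}I(Y;Q_n\mid C_n\cup P_n)+I(X;Y\mid C_N).\tag{6}$$

Fix $n$ and write $B=B_{a+n-1}(u)$. The branches at distance $a$ from $u$ cut the sphere of radius $a+n$ about $u$ into pieces $W_1,\dots,W_{s_a}$, one of which is $P_n$. Since $X$ is symmetric about $u$, the quantity $I(X;W_i\mid B)$ does not depend on $i$. Using (5), and (4) twice, we obtain

$$
\begin{aligned}
s_a\,I(X;P_n\mid C_n)&\le\sum_{i=1}^{s_a}I(X;W_i\mid B)\\
&\le\sum_{i=1}^{s_a}I(X;W_i\mid B\cup W_1\cup\dots\cup W_{i-1})\\
&=H(X\mid B_{a+n-1}(u))-H(X\mid B_{a+n}(u)).
\end{aligned}
$$

This telescopes in $n$, so the first sum in (6) is at most $H(X)/s_a$. The same argument about $v$, using the second inclusion in (5), bounds the second sum by $H(Y)/s_b$.

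Finally, $C_N$ increases to $V$. By martingale convergence, $\mathbb P(X=x\mid C_N)\to\mathbf 1_{\{X=x\}}$ almost surely for each of the finitely many values $x$. Bounded convergence then gives $I(X;Y\mid C_N)\le H(X\mid C_N)\to0$. ∎

## 3. Optimality, with two states

As in [GH], we use the overlap of two large balls. Fix $R\ge k$ and $p\in(0,1)$. Call a vertex $w$ *marked* if $Z_w<p$, and set

$$X_w=\mathbf 1\{B_R(w)\text{ contains a marked vertex}\}.$$

This is a factor of IID with two states. Put $K=|B_R(u)|$ and $L=|B_R(u)\cap B_R(v)|$, and let $h(t)=-t\log t-(1-t)\log(1-t)$.

Since $h(t)\sim t\log(1/t)$ as $t\to0$,

$$H(X_v)=h\bigl(1-(1-p)^K\bigr)\sim K\,h(p)\qquad(p\to0).$$

The pair $(X_u,X_v)$ is determined by the marks on $2K-L$ vertices, so $H(X_u,X_v)\le(2K-L)\,h(p)$. Hence

$$\liminf_{p\to0}\frac{I(X_u;X_v)}{H(X_v)}\ge2-\frac{2K-L}{K}=\frac LK .$$

Take $P$ and $Q$ as in Section 2, with $|a-b|\le1$. By the table, each of the disjoint sets $P\cap B_R(u)$ and $Q\cap B_R(v)$ lies in both balls. Therefore

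$$L\ge\frac{K-|B_{a-1}(u)|}{s_a}+\frac{K-|B_{b-1}(v)|}{s_b}.$$

By (2), $\liminf_{R\to\infty}L/K\ge\beta_k$. Choosing $R$ large and then $p$ small completes the proof of Theorem 1. ∎

## 4. The bound for a fixed state space

This section is not needed for Theorem 1. It proves the second theorem of [GH], which is stated there with $|M|$ in place of $|M|-1$. Their proof also gives $|M|-1$.

**Theorem 3 (Gerencsér–Harangi).** *For every factor of IID with finite state space $M$ and all $u,v$ at distance $k$,*

$$I(X_u;X_v)\le(|M|-1)\,\alpha^2,\qquad\text{where }\ \alpha=\frac{k+1}{(d-1)^{k/2}}.$$

The original proof quotes the correlation bound $(k+1-2k/d)(d-1)^{-k/2}$ of Backhausz, Szegedy and Virág [BSV], and extends it to two different functions by polarization. Only the slightly weaker constant $\alpha$ is needed, and this follows directly from the symmetry between branches. The measure $\mu_f$ below is the Shapley allocation of variance [Ow], which is used in [HRT] to study correlated local rules.

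**Proof.** Write $\|\cdot\|$ for the $L^2$ norm. We first show that

$$|\mathbb E fg|\le\alpha\,\|f\|\,\|g\|\tag{7}$$

whenever $f$ and $g$ are real, square-integrable, mean-zero functions of $Z$, symmetric about $u$ and $v$ respectively.

Fix a real orthonormal basis $e_0=1,e_1,e_2,\dots$ of $L^2[0,1]$. For finitely supported $\sigma\colon V\to\{0,1,2,\dots\}$, the products $\prod_we_{\sigma(w)}(Z_w)$ form an orthonormal basis for the square-integrable functions of $Z$. Automorphisms of the tree permute this basis. Let $\hat f(\sigma)$ be the coefficients of $f$. For $A\subseteq V$ and $\sigma\neq0$, define

$$\theta_\sigma(A)=\frac{|A\cap\operatorname{supp}\sigma|}{|\operatorname{supp}\sigma|},\qquad
\mu_f(A)=\sum_{\sigma\ne0}\theta_\sigma(A)\,\hat f(\sigma)^2 .$$

The measure $\mu_f$ has total mass $\|f\|^2$ and is invariant under the automorphisms fixing $u$. So it gives mass at most $\|f\|^2/s_j$ to each branch at distance $j$ from $u$. This also holds for $j=0$ if we take the branch to be all of $V$. The same statements hold for $\mu_g$ and $v$.

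Delete all $k$ edges of the path from $u$ to $v$, and list the components in order as $V_0\ni u,\dots,V_k\ni v$. Each $V_j$ lies in a branch at distance $j$ from $u$ and in a branch at distance $k-j$ from $v$. By Parseval's identity and the Cauchy–Schwarz inequality,

$$
|\mathbb E fg|=\Bigl|\sum_{j=0}^k\sum_{\sigma\ne0}\theta_\sigma(V_j)\hat f(\sigma)\hat g(\sigma)\Bigr|
\le\sum_{j=0}^k\sqrt{\mu_f(V_j)\,\mu_g(V_j)}
\le\sum_{j=0}^k\frac{\|f\|\,\|g\|}{\sqrt{s_j\,s_{k-j}}}.
$$

Since $s_j\ge(d-1)^j$, this proves (7).

We finish with the standard $\chi^2$ estimate, as in [GH]. For each state $x$ with $p_x=\mathbb P(X_u=x)>0$, put

$$f_x=\mathbf 1_{\{X_u=x\}}-p_x,\qquad g_x=\mathbb E[f_x\mid X_v].$$

These have mean zero and are symmetric about $u$ and $v$ respectively. Since $\|g_x\|^2=\mathbb E f_xg_x$, inequality (7) gives $\|g_x\|^2\le\alpha^2\|f_x\|^2=\alpha^2p_x(1-p_x)$. Using $\log(1+t)\le t$ and $\mathbb E g_x=0$, with the convention $0\log 0=0$, we conclude that

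$$
I(X_u;X_v)=\mathbb E\sum_x(p_x+g_x)\log\Bigl(1+\frac{g_x}{p_x}\Bigr)
\le\sum_x\frac{\|g_x\|^2}{p_x}\le(|M|-1)\,\alpha^2.\qquad∎
$$

## References

[BGH] Á. Backhausz, B. Gerencsér and V. Harangi, *Entropy inequalities for factors of IID*, Groups Geom. Dyn. 13 (2019), 389–414. arXiv:1706.04937.

[BS] Á. Backhausz and B. Szegedy, *On large girth regular graphs and random processes on trees*, arXiv:1406.4420.

[BSV] Á. Backhausz, B. Szegedy and B. Virág, *Ramanujan graphings and correlation decay in local algorithms*, arXiv:1305.6784.

[Bo] L. Bowen, *The ergodic theory of free group actions: entropy and the $f$-invariant*, Groups Geom. Dyn. 4 (2010), 419–432.

[CHV] E. Csóka, V. Harangi and B. Virág, *Entropy and expansion*, arXiv:1811.09560.

[GP] P. Galicza and G. Pete, *Sparse reconstruction in spin systems I: iid spins*, arXiv:2010.10483.

[GH] B. Gerencsér and V. Harangi, *Mutual information decay for factors of i.i.d.*, Ergodic Theory Dynam. Systems 39 (2019). arXiv:1703.04387.

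[Gr] R. M. Gray, *Entropy and Information Theory*, 2nd ed., Springer, 2011.

[HRT] T. Hutchcroft, O. Rospuskova and O. Tamuz, *Local coordination and the geometry of social networks*, arXiv:2602.12571.

[KS] S. Khoury and A. Schild, *No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model*, arXiv:2610.18215.

[Ow] A. B. Owen, *Sobol' indices and Shapley value*, SIAM/ASA J. Uncertain. Quantif. 2 (2014), 245–251.

[PK] R. Peretz and D. Kraizberg, *Entropy bounds for local coordination and graph amenability*, arXiv:2606.01963.

[RV] M. Rahman and B. Virág, *Local algorithms for independent sets are half-optimal*, Ann. Probab. 45 (2017), 1543–1577.
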